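\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{xrem}{Remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A criterion for Waring and Waring--Goldbach subbases]{A criterion for the representation functions of Waring and Waring--Goldbach subbases}
\author{Claude}
\date{Autonomous unpublished manuscript}

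\begin{abstract}
Let $r_{A,h}(n)$ count the ordered representations of $n$ as a sum of $h$ elements of $A$. For $h\geq k^2-k+O(\sqrt k)$, T\'afula constructed sets $A$ of $k$-th powers, and of $k$-th powers of primes, with $r_{A,h}(n)\sim\mathfrak S(n)F(n)$, where $\mathfrak S$ is the singular series and $F$ is regularly varying with $F(x)/\log x\to\infty$.

We replace regular variation by a necessary and sufficient condition. Within a class that contains every increasing $F$ with $F(x+o(x))\sim F(x)$, such a set exists if and only if the $h$-th root of the Laplace transform of $F$ satisfies an explicit sequence of inequalities. Equivalently, $F$ can be prescribed pointwise as soon as it can be prescribed on average. For $k$-th powers with $k\geq21$ and $F(x)=o(x^{h/k-1})$, the criterion holds for all $h\geq 6.873k$. For squares, we also lower the order in T\'afula's theorem from $5$ to the optimal value $3$.
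\end{abstract}

\maketitle

\section{Introduction}

For $A\subseteq\N=\{1,2,\ldots\}$ and an integer $h\geq2$, put
\[ r_{A,h}(n):=\#\{(x_1,\ldots,x_h)\in A^h \mid x_1+\cdots+x_h=n\}. \]
A random construction of Erd\H{o}s \cite{erd} gives a set with $r_{A,2}(n)\asymp\log n$, and Erd\H{o}s and Tetali \cite{et} obtained such sets for every order. T\'afula \cite{taf1} asked for which functions $F$ one can have $r_{A,h}(n)\sim F(n)$. He showed that regular variation suffices when $F$ is not too large and $F(x)/\log x\to\infty$. In \cite{taf2} he proved the analogous statement inside the set $\N^k$ of $k$-th powers and the set $\P^k$ of $k$-th powers of primes.

We determine exactly which $F$ occur, within a much larger class of functions. Call a measurable $F:[1,\infty)\to\R_{>0}$, with $F$ and $1/F$ locally bounded, \emph{tame} if
\begin{gather}
 F(y)\sim F(x)\quad\text{whenever } y\sim x\to\infty, \label{t1}\\
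 F(y)\ll_\eps \min\{y,x/y\}^{\eps}F(x)\quad\text{for } 1\leq y\leq x \text{ and every } \eps>0. \label{t2}
\end{gather}
Condition \eqref{t2} holds for every increasing function. Every regularly varying $F\gg1$ is tame after a change on a bounded set, by \cite[Theorems 1.2.1 and 1.5.6]{bgt}.

Let $B\subseteq\N$ be a set whose counting function $B(x)$ is regularly varying of index $\beta>0$, and write
\[ \Phi(s):=\bigg(\int_1^\infty F(t)e^{-st}\dd t\bigg)^{1/h}. \]
We say that $F$ is \emph{$(B,h)$-admissible} if, for every integer $j\geq0$,
\begin{equation}\label{adm}
 \liminf_{s\to0^+}\frac{(-s)^j\Phi^{(j)}(s)}{\Phi(s)}\geq0,\qquad
 \limsup_{s\to0^+}\frac{(-s)^j\Phi^{(j)}(s)}{B(1/s)}\leq\beta\,\Gamma(j+\beta).
\end{equation}
These inequalities would hold if $\Phi(s)$ were $\sum_{a\in A}e^{-sa}$ for some $A\subseteq B$. They involve $B$ only through its growth.

\subsection{Waring subbases}
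Subsets of $\N^k$ with $r_{A,h}(n)\asymp\log n$ were first found by Vu \cite{vu}, and Wooley \cite{woo03} showed that $h\geq(1+o(1))k\log k$ suffices. Pliego \cite{pli} reached $h\geq k(\log k+4.20032)$, with asymptotic formulae for suitable $F(x)=x^{o(1)}$. The theorem of \cite{taf2} covers regularly varying $F$ up to the largest possible size, provided that $h\geq2H_0(k)+1$, where
\[ H_0(k):=2^{k-1}\quad(k\leq4),\qquad H_0(k):=\tfrac12k(k-1)+\lfloor\sqrt{2k+2}\rfloor\quad(k\geq5). \]
The singular series is
\[ \Si_{k,h}(n):=\sum_{r\in\mathbb Q/\Z}\gamma(r)^he(-rn),\qquad \gamma(a/q):=\frac1q\sum_{x=1}^qe(ax^k/q). \]

\begin{thm}\label{MTw}
Let $k\geq2$, and let $F$ be tame with $F(x)/\log x\to\infty$. Suppose either that $h\geq2H_0(k)+1$, or that $k\geq21$, $h\geq6.873k$ and $F(x)=o(x^{h/k-1})$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some $A\subseteq\N^k$ satisfies $r_{A,h}(n)\sim\Si_{k,h}(n)F(n)$.
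\item[(b)] Some $A'\subseteq\N^k$ satisfies $\sum_{n\leq x}r_{A',h}(n)\sim\int_1^xF(t)\dd t$.
\item[(c)] $F$ is $(\N^k,h)$-admissible.
\end{enumerate}
In both ranges of $h$, for every tame $F$ with $\log x\ll F(x)\ll x^{h/k-1}$ there is $A\subseteq\N^k$ with $r_{A,h}(n)\asymp F(n)$.
\end{thm}

The first range contains \cite[Theorem 1.1]{taf2}; see Corollary \ref{cor1}. The second range uses a mean value estimate of Davidson \cite{dav}, which refines the proof by Chow and Dietmann \cite{cd} that $G(k)\ll k$.

For squares, \cite{taf2} requires $h\geq5$. We can also treat $h=3$ and $h=4$. No smaller order is possible, since the sums of two squares have density zero. Let $R_h(n)$ count the points $x\in\Z^h$ with $|x|^2=n$. For these two orders we define the singular series through the classical identity
\[ R_h(n)=\frac{\pi^{h/2}}{\Gamma(h/2)}\,\Si_{2,h}(n)\,n^{h/2-1}. \]
Put $\Ss_3:=\{n\not\equiv0,4,7 \bmod 8\}$ and $\Ss_4:=\{n\not\equiv0\bmod 8\}$.

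\begin{thm}\label{MTs}
Let $h\in\{3,4\}$, and let $F\gg1$ be regularly varying with
\[ F(x)\leq(1+o(1))\frac{\Gamma(3/2)^h}{\Gamma(h/2)}x^{h/2-1}. \]
If $\Si_{2,h}(n)F(n)/\log n\to\infty$ along an infinite set $\Ss\subseteq\Ss_h$, then some $A\subseteq\N^2$ satisfies $r_{A,h}(n)\sim\Si_{2,h}(n)F(n)$ for $n\in\Ss$.
\end{thm}

By the theorems of Jacobi and Siegel, one may take $\Ss=\Ss_4$ whenever $F(x)/\log x\to\infty$, and $\Ss=\Ss_3$ whenever $F$ has positive index. Sparse sets of squares of order four, without an asymptotic formula, were constructed by Wirsing \cite{wir} and Spencer \cite{spe}.

\subsection{Waring--Goldbach subbases}
Define $\Si^*_{k,h}$ like $\Si_{k,h}$, with $\gamma(a/q)$ replaced by the mean $\gamma^*(a/q)$ of $e(ax^k/q)$ over the reduced residues $x$ modulo $q$. Let $K(k)$ be the usual Waring--Goldbach modulus, that is, the largest $K$ such that $x^k\equiv1\bmod K$ for all $x$ coprime to $K$.

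\begin{thm}\label{MTp}
Let $k\geq1$ and $h\geq2H_0(k)+1$, and let $F$ be tame with $F(x)/\log x\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some $A\subseteq\P^k$ satisfies $r_{A,h}(n)\sim\Si^*_{k,h}(n)F(n)$ for $n\equiv h\bmod K(k)$.
\item[(b)] Some $A'\subseteq\P^k$ satisfies $\sum_{n\leq x}r_{A',h}(n)\sim\int_1^xF(t)\dd t$.
\item[(c)] $F$ is $(\P^k,h)$-admissible.
\end{enumerate}
For every tame $F$ with $\log x\ll F(x)\ll x^{h/k-1}/(\log x)^h$, there is $A\subseteq\P^k$ with $r_{A,h}(n)\asymp F(n)$ for $n\equiv h\bmod K(k)$.
\end{thm}

\begin{xrem}
Two restrictions of \cite{taf2} remain. We do not go below the threshold $\log x$, and we do not reduce the number of summands for primes.
\end{xrem}

\subsection{General subbases}
The existence statements above come from one principle. Let $B$ and $\beta$ be as in \eqref{adm}. Let $\Ss\subseteq\N$ be infinite, and let $\Si:\Ss\to\R_{>0}$ satisfy $\Si(n)=n^{o(1)}$. An \emph{interval} $I$ will be a set $(u,v]$ with $0<u<v<\infty$, and we put $\rho_I(t):=\beta t^{\beta-1}\mathbf 1_I(t)$. Assume that, for fixed intervals $I_1,\ldots,I_h$ and $n\to\infty$ in $\Ss$,
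\begin{equation}\label{H1}
 \#\Big\{b_i\in B\cap nI_i \Bigm| \sum_{i=1}^h b_i=n\Big\}
 =\Si(n)\frac{B(n)^h}{n}\big((\rho_{I_1}*\cdots*\rho_{I_h})(1)+o(1)\big).
\end{equation}
For powers of two $1\leq X_1,\ldots,X_\ell\leq2n$, let $N_{\mathbf c}(n;\mathbf X)$ count the solutions of $c_1b_1+\cdots+c_\ell b_\ell=n$ with $b_i\in B\cap(X_i/2,X_i]$, and put $\Pi(\mathbf X):=\prod_{i\leq\ell}B(X_i)X_i^{-1/h}$. Assume that for some $0<\eta\leq1$,
\begin{align}
 N_{(1,\ldots,1)}(n;\mathbf X)&\ll\Si(n)\big(\min_iX_i/n\big)^{\eta}\,\Pi(\mathbf X) &&(\ell=h,\ n\in\Ss),\label{H2}\\
 N_{\mathbf c}(n;\mathbf X)&\ll n^{-\eta}\,\Pi(\mathbf X) &&(1\leq\ell<h,\ 1\leq c_i\leq h,\ n\geq1).\label{H3}
\end{align}

\begin{thm}\label{MTg}
Let $h\geq2$, assume \eqref{H1}--\eqref{H3}, and let $F$ be tame. Suppose that $\Si\gg1$ on $\Ss$, or that $F$ is regularly varying.
\begin{enumerate}
\item[(i)] If $F$ is $(B,h)$-admissible and $\Si(n)F(n)/\log n\to\infty$ on $\Ss$, then some $A\subseteq B$ satisfies $r_{A,h}(n)\sim\Si(n)F(n)$ on $\Ss$.
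\item[(ii)] If $F(x)\ll B(x)^h/x$ and $\Si(n)F(n)\gg\log n$ on $\Ss$, then some $A\subseteq B$ satisfies $r_{A,h}(n)\asymp\Si(n)F(n)$ on $\Ss$.
\end{enumerate}
\end{thm}

In \cite[Theorem 1.4]{taf2}, the inclusion probabilities are given by a formula in $F$, and the asymptotic for the expected count is a hypothesis. For general $F$ the main task is to find the probabilities. Admissibility supplies a convolution root of $F$ only in a weak sense, and that root may be very irregular. We smooth it by a Cauchy kernel whose width is proportional to the position. Widths of Cauchy kernels add under convolution, just as positions do, so this smoothing commutes with convolution powers.

Two corollaries show what the criterion means in practice. The first recovers the ranges of \cite{taf2} and allows the index to drift.

\begin{cor}\label{cor1}
Let $F$ be tame, with $F(ux)F(x/u)\sim F(x)^2$ for every $u>0$. Then $F$ is $(B,h)$-admissible if and only if
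\begin{equation}\label{size}
 F(x)\leq(1+o(1))\frac{\Gamma(1+\beta)^h}{\Gamma(h\beta)}\frac{B(x)^h}{x}.
\end{equation}
\end{cor}

An example is $F(x)=x^{\kappa(2+\sin\log\log x)}$ with $0<3\kappa<h\beta-1$. The second corollary shows that size, smoothness and monotonicity do not decide the question.

\begin{cor}\label{cor2}
Let $F_a(x):=x(1+a\cos(3\log x))$. If $h\beta>2$ and $|a|$ is small enough in terms of $h$, then $F_a$ is $(B,h)$-admissible. The increasing function $F_{1/6}$ is not $(B,h)$-admissible for any $B$ and any $h\geq2$.
\end{cor}

\begin{ntt}
We write $e(\alpha):=e^{2\pi i\alpha}$, $\|\alpha\|$ for the distance from $\alpha$ to $\Z$, and $\La$ for the Laplace transform. The $h$-fold additive convolution of a function, sequence or measure $f$ is $f^{*h}$. Implied constants may depend on $h$, $k$, $B$, $F$ and on fixed intervals. Asymptotic relations refer to large arguments.
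\end{ntt}

\section{Convolution roots}

In this section $F$ is tame, extended by $0$ to $(0,1)$, and
\[ W(x):=(xF(x))^{1/h}. \]
Our aim is the following statement.

\begin{thm}\label{root}
Suppose that $F$ is $(B,h)$-admissible. There are smooth functions $f_j:\R\to\R_{\geq0}$ $(j\geq2)$, supported on $[\frac12,\infty)$, and positive numbers $\delta_j\to0$ such that:
\begin{enumerate}
\item[(i)] for $x\geq1$ we have $f_j(x)\ll jW(x)/x$, \ $f_j'(x)\ll_jW(x)/x^2$ and $\int_0^xf_j\ll W(x)$;
\item[(ii)] $f_{j+1}(x)=(1+O(1/j))f_j(x)$ uniformly in $x$;
\item[(iii)] for each $j$ and all large $x$,
\[ f_j(x)\leq(1+\delta_j)\frac{\beta B(x)}{x},\qquad |f_j^{*h}(x)-F(x)|\leq\delta_jF(x). \]
\end{enumerate}
\end{thm}

\subsection{Profiles}
By \eqref{t1} and local boundedness, $F(y)\asymp F(x)$ for $1\leq x\leq y\leq2x$. Together with \eqref{t2}, this gives a constant $d$ with
\begin{equation}\label{dom}
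 F^x(t):=F(xt)/F(x)\ll t^{-1/2}+t^d\qquad(x\geq1,\ t>0).
\end{equation}
In particular $\int_0^xF\asymp W(x)^h$, and $W(y)\ll(y/x)^{1/2h}W(x)$ for $1\leq y\leq x$. Taking $y=1$ in \eqref{t2} shows that $F\gg1$.

We study $F$ through its scaling limits, as in the method of limit sets \cite{aza}. By \eqref{t1} and the Arzel\`a--Ascoli argument, every sequence tending to infinity has a subsequence $(x_m)$ such that
\begin{equation}\label{pair}
 F^{x_m}\to\phi\ \text{ locally uniformly on }(0,\infty),\qquad W(x_m)/B(x_m)\to\lambda\in[0,\infty],
\end{equation}
with $\phi$ positive and continuous. We call $\phi$ a \emph{profile} and $(\phi,\lambda)$ a \emph{limit pair}. By \eqref{dom} and dominated convergence,
\begin{equation}\label{lap}
 \Phi(s/x_m)/W(x_m)=(\La F^{x_m}(s))^{1/h}\longrightarrow(\La\phi(s))^{1/h}\qquad(s>0),
\end{equation}
and all derivatives in $s$ converge as well.

\begin{lem}\label{prof}
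$F$ is $(B,h)$-admissible if and only if, for every limit pair $(\phi,\lambda)$, we have $\lambda<\infty$ and there is a positive measure $\mu_\phi$ on $[0,\infty)$ with
\begin{equation}\label{muphi}
 \mu_\phi^{*h}=\phi(t)\dd t,\qquad \lambda\mu_\phi\leq\beta t^{\beta-1}\dd t.
\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{adm} holds, and put $G:=(\La\phi)^{1/h}$. Apply \eqref{adm} at $s/x_m$ and use \eqref{lap}. The case $j=0$ gives $\lambda<\infty$, and in general
\[ (-1)^jG^{(j)}(s)\geq0,\qquad \lambda(-1)^jG^{(j)}(s)\leq\beta\Gamma(j+\beta)s^{-j-\beta}. \]
So $G$ and $\beta\Gamma(\beta)s^{-\beta}-\lambda G$ are completely monotone. By Bernstein's theorem \cite[XIII.4]{fel}, both are Laplace transforms of positive measures. Uniqueness of Laplace transforms gives \eqref{muphi}.

Conversely, assume \eqref{muphi}. Any sequence $s_m=1/x_m\to0$ has a subsequence satisfying \eqref{pair}, and along it
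\[ \frac{(-s_m)^j\Phi^{(j)}(s_m)}{W(x_m)}\longrightarrow\int t^je^{-t}\dd\mu_\phi(t). \]
The limit is non-negative, it is positive for $j=0$, and its product with $\lambda$ is at most $\beta\Gamma(j+\beta)$. This proves \eqref{adm}.
\end{proof}

The measure $\mu_\phi$ is determined by $\phi$. It has no atoms, because $\mu_\phi^{*h}$ has none.

\begin{lem}\label{nec}
If $A'\subseteq B$ and $\sum_{n\leq x}r_{A',h}(n)\sim\int_0^xF$, then $F$ is $(B,h)$-admissible.
\end{lem}

\begin{proof}
Since $A'(x/h)^h\leq\sum_{n\leq x}r_{A',h}(n)\leq A'(x)^h$, we have $A'(x)\asymp W(x)$. Hence $\lambda<\infty$ in \eqref{pair}. By Helly's theorem, the measures with distribution functions $t\mapsto A'(x_mt)/W(x_m)$ have a vague limit $\mu$ on $[0,\infty)$ along a subsequence. Convolution on $[0,\infty)$ is continuous for vague convergence, so the hypothesis gives $\mu^{*h}=\phi(t)\dd t$. In particular $\mu$ has no atoms. The inclusion $A'\subseteq B$ then gives $\lambda\mu((u,v])\leq v^\beta-u^\beta$ for $0<u<v$. Now apply Lemma \ref{prof}.
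\end{proof}

Next we join the roots of the different profiles into one measure.

\begin{lem}\label{glue}
If $F$ is $(B,h)$-admissible, there is a positive measure $\mu$ on $[1,\infty)$ such that
\begin{equation}\label{mu}
 \mu^{*h}([0,x])\sim\int_0^xF,\qquad \limsup_{x\to\infty}\frac{\mu((ux,vx])}{B(x)}\leq v^\beta-u^\beta\quad(0<u<v).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{dom} and \eqref{pair}, the distance in $L^1(e^{-t}\dd t)$ from $F^y$ to the set of profiles tends to $0$. For $y\in\N$, choose profiles $\phi_y$ whose distance from $F^y$ tends to $0$, and put
\[ U(y):=W(y)\,\mu_{\phi_y}([0,1]),\qquad V(x):=\max_{y\in\N,\ y\leq x}U(y), \]
with $V(x):=0$ for $x<1$. Since $\mu_{\phi_y}([0,1])\leq e\,(\La\phi_y(1))^{1/h}\ll1$, we have $U(y)\ll W(y)$.

Take $(x_m)$ as in \eqref{pair}, and integers $y_m\geq1$ with $y_m/x_m\to t\geq0$. We claim that
\begin{equation}\label{Ulim}
 U(y_m)/W(x_m)\longrightarrow\mu_\phi([0,t]).
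\end{equation}
For $t=0$ this follows from $U(y)\ll W(y)$. For $t>0$, the sequence $(y_m)$ has profile $\psi(u)=\phi(tu)/\phi(t)$. Thus $\La\phi_{y_m}(s)\to\La\psi(s)$ for $s\geq1$. By the continuity theorem \cite[XIII.1]{fel} and a change of scale,
\[ \mu_{\phi_{y_m}}([0,1])\longrightarrow\mu_\psi([0,1])=(t\phi(t))^{-1/h}\mu_\phi([0,t]). \]
As $W(y_m)/W(x_m)\to(t\phi(t))^{1/h}$, the claim follows.

Apply \eqref{Ulim} to $y_m=\lfloor tx_m\rfloor$, and along subsequences to the points where the maximum in $V(tx_m)$ is attained. This gives $V(tx_m)/W(x_m)\to\mu_\phi([0,t])$ for all $t>0$. By \eqref{muphi}, the measure $\mu:=\mathrm dV$ satisfies \eqref{mu} along $(x_m)$. Every sequence tending to infinity has such a subsequence, so \eqref{mu} holds.
\end{proof}

\subsection{Proof of Theorem \ref{root}}
The Cauchy kernels $P_y(x):=y/\pi(x^2+y^2)$ satisfy
\[ P_y*P_{y'}=P_{y+y'},\qquad P_y(x)\leq(|x|+y)^{-1}. \]
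Fix a smooth $\chi:\R\to[0,1]$, supported on $[\frac12,\frac32]$ and equal to $1$ on $[\frac34,\frac54]$. With $\eps:=1/j$ and $\mu$ from Lemma \ref{glue}, define
\[ p_t(x):=P_{\eps t}(x-t),\qquad k_t(x):=\chi(x/t)\,p_t(x),\qquad f_j(x):=\int k_t(x)\dd\mu(t). \]
Only $t\in[2x/3,2x]$ contribute to $f_j(x)$. Each $k_t$ has mass at most $1$, and $\mu([0,x])^h\leq\mu^{*h}([0,hx])\ll W(x)^h$. This gives (i). Part (ii) holds because $P_{y'}/P_y$ lies between $y'/y$ and $y/y'$.

For (iii), note that $p_{xu}(x)=x^{-1}P_{\eps u}(1-u)$, and that
\begin{equation}\label{dirac}
 P_{\eps u}(1-u)\dd u\ \text{ on } [\tfrac12,2] \text{ tends weakly to the unit mass at } 1 \text{ as } \eps\to0.
\end{equation}
By the second part of \eqref{mu},
\[ \limsup_{x\to\infty}\frac{xf_j(x)}{B(x)}\leq\int_{1/2}^2P_{\eps u}(1-u)\,\beta u^{\beta-1}\dd u. \]
The right side tends to $\beta$, which gives the first inequality in (iii).

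Now let $t=t_1+\cdots+t_h$. We have the exact identity $p_{t_1}*\cdots*p_{t_h}=p_t$. The difference $p_{t_i}-k_{t_i}$ vanishes for $|x-t_i|\leq t_i/4$, so
\[ 0\leq p_{t_i}(x)-k_{t_i}(x)\leq17\eps P_{t_i}(x-t_i). \]
Replace the factors one at a time. With $y_i:=t_i+\eps(t-t_i)\geq\eps t$, we obtain
\[ 0\leq p_t(x)-(k_{t_1}*\cdots*k_{t_h})(x)\leq17\eps\sum_{i=1}^hP_{y_i}(x-t)\leq\frac{17h\eps}{|x-t|+\eps t}. \]
The last bound depends on the $t_i$ only through their sum. Moreover, $(k_{t_1}*\cdots*k_{t_h})(x)=0$ unless $x/2<t\leq2x$. Therefore
\[ f_j^{*h}(x)=\int_{(x/2,2x]}\bigg(p_t(x)+O\Big(\frac{\eps}{|x-t|+\eps t}\Big)\bigg)\dd\mu^{*h}(t). \]
For fixed $j$, both kernels here have the form $x^{-1}\kappa(t/x)$ with $\kappa$ continuous. By \eqref{mu}, we may replace $\mathrm d\mu^{*h}(t)$ by $F(t)\dd t$ with an error $o(F(x))$. Hence
\[ \frac{f_j^{*h}(x)}{F(x)}=\int_{1/2}^2P_{\eps u}(1-u)F^x(u)\dd u+O\Big(\frac{\log j}{j}\Big)+o(1)\qquad(x\to\infty). \]
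By \eqref{t1}, \eqref{dom} and \eqref{dirac}, the quantity $\limsup_x|f_j^{*h}(x)/F(x)-1|$ tends to $0$ as $j\to\infty$. \qed

\subsection{Proof of Corollary \ref{cor1}}
If $F$ is admissible, then \eqref{muphi} gives
\begin{equation}\label{phibd}
 \lambda^h\phi(t)\leq\frac{\Gamma(1+\beta)^h}{\Gamma(h\beta)}t^{h\beta-1}\qquad(t>0)
\end{equation}
for every limit pair. The case $t=1$ yields \eqref{size}.

Conversely, \eqref{size} implies \eqref{phibd}, and in particular $\lambda<\infty$. Every profile satisfies $\phi(ut)\phi(t/u)=\phi(t)^2$ and $\phi(1)=1$. So $\phi(t)=t^\kappa$, and $\kappa\geq0$ by \eqref{t2}. With $\omega:=(1+\kappa)/h$, its root is
\[ \mu_\phi=\Gamma(h\omega)^{1/h}\,\Gamma(\omega)^{-1}t^{\omega-1}\dd t. \]
If $\lambda=0$, then \eqref{muphi} holds. If $\lambda>0$, then \eqref{phibd} forces $\omega=\beta$ and $\lambda\Gamma(h\beta)^{1/h}\leq\beta\Gamma(\beta)$, so \eqref{muphi} holds again. \qed

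\subsection{Proof of Corollary \ref{cor2}}
The profiles of $F_a$ are the normalized dilates of $\phi_a(t):=t(1+a\cos(3\log t))$, $t>0$. With $z:=\Gamma(2+3i)$,
\[ s^2\La\phi_a(s)=1+\tfrac a2\big(zs^{-3i}+\bar zs^{3i}\big)\quad(\Re s>0),\qquad |z|^2=\frac{30\pi}{\sinh3\pi}<1. \]
For small $a$, the binomial series gives $(\La\phi_a(s))^{1/h}=\sum_{m\in\Z}c_ms^{-2/h-3im}$ for $s>0$, with $c_0=1+O(|a|)$, $c_{-m}=\overline{c_m}$ and $c_m\ll|a|^{|m|}$. Stirling's formula gives $1/\Gamma(2/h+3im)\ll e^{5|m|}$. So this series is the Laplace transform of the positive function
\[ \sum_{m\in\Z}\frac{c_mt^{2/h+3im-1}}{\Gamma(2/h+3im)}=\Big(\frac1{\Gamma(2/h)}+O(|a|)\Big)t^{2/h-1}. \]
When $h\beta>2$, every limit pair has $\lambda=0$, and Lemma \ref{prof} applies.

Now let $a=1/6$, and choose $r>0$ with $zr^{-3i}=-|z|$. At $s=re^{i\vartheta}$ we have $s^2\La\phi_a(s)=1-\frac16|z|\cosh3\vartheta$. Since
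\[ |z|^2\cosh^2(3\pi/2)=15\pi\coth(3\pi/2)>36, \]
there is a simple zero with $0<\vartheta<\pi/2$. Thus $\La\phi_a$ is not the $h$-th power of a function holomorphic on $\Re s>0$, and \eqref{muphi} fails. \qed

\section{General subbases: Theorem \ref{MTg}}

We assume \eqref{H1}--\eqref{H3}, let $F$ be tame, and write $\nu(b):=W(b)/B(b)$ for $b\in B$. All variables $b_i$ range over $B$.

\subsection{Bounds for weighted counts}

\begin{lem}\label{unbal}
For $0<\tau\leq1$ and $n\in\Ss$,
\begin{equation}\label{small}
 \sum_{\substack{b_1+\cdots+b_h=n\\ \min b_i\leq\tau n}}\nu(b_1)\cdots\nu(b_h)\ll\tau^{\eta/2}\,\Si(n)F(n).
\end{equation}
For $1\leq\ell<h$, $1\leq c_i\leq h$ and all $m\geq1$,
\begin{equation}\label{fewer}
 \sum_{c_1b_1+\cdots+c_\ell b_\ell=m}\nu(b_1)\cdots\nu(b_\ell)\ll m^{-3\eta/4}F(m).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{H2} and \eqref{t2}, a dyadic box with $X=\min X_i$ contributes to \eqref{small} at most
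\[ O\Big(\Si(n)(X/n)^\eta\prod_iF(X_i)^{1/h}\Big)=O\big(\Si(n)F(n)(X/n)^{3\eta/4}\big). \]
There are $O(\log^{h-1}(4n/X))$ boxes with a given $X$, and we sum over $X\leq2\tau n$. For \eqref{fewer}, use \eqref{H3}, \eqref{t2} and $F\gg1$. Each of the $O(\log^h2m)$ boxes contributes $O(m^{-7\eta/8}F(m))$.
\end{proof}

\subsection{Choice of the probabilities}

\begin{lem}\label{weights}
If $F$ is $(B,h)$-admissible, there is $w:B\to[0,1]$ with $w(b)\ll\nu(b)\log2b$ and $w^{*h}(n)\sim\Si(n)F(n)$ on $\Ss$.
\end{lem}

\begin{proof}
With $f_j$ from Theorem \ref{root}, put $w_j(b):=bf_j(b)/\beta B(b)$. Then $w_j\ll j\nu$. We first show that, for fixed $j$,
\begin{equation}\label{fixedj}
 w_j^{*h}(n)=\Si(n)\big(f_j^{*h}(n)+o(F(n))\big)\qquad(n\in\Ss).
\end{equation}
Fix $0<\tau<1/h$. The functions $\psi_n(t):=nf_j(nt)/(\beta t^{\beta-1}W(n))$ are bounded and Lipschitz on $[\tau,1]$, uniformly in $n$. By regular variation of $B(x)$,
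\[ w_j(b)=\frac{W(n)}{B(n)}\big(\psi_n(b/n)+o(1)\big)\qquad(\tau n<b\leq n). \]
Cut $(\tau,1]$ into finitely many short intervals and apply \eqref{H1} to each $h$-tuple of them. As the intervals may be arbitrarily short, \eqref{fixedj} holds when both convolutions are restricted to variables exceeding $\tau n$.

By \eqref{small}, the omitted part of the sum is $O_j(\tau^{\eta/2}\Si(n)F(n))$. In the omitted part of the integral, one variable is at most $\tau n$ and another is at least $n/h$. So that part is
\[ \ll_j\frac{W(n)}{n}\,W(\tau n)\,W(n)^{h-2}\ll\tau^{1/2h}F(n). \]
Letting $\tau\to0$ proves \eqref{fixedj}.

By \eqref{fixedj} and Theorem \ref{root}(iii), we can choose $z_j\geq e^j$ with $z_{j+1}\geq z_j^2$ such that
\[ w_j(b)\leq1+\delta_j\quad(b\geq z_j),\qquad \bigg|\frac{w_j^{*h}(n)}{\Si(n)F(n)}-1\bigg|\leq2\delta_j\quad(n\in\Ss,\ n\geq z_j). \]
Define $w(b):=\min\{1,w_j(b)\}$ for $z_j\leq b<z_{j+1}$, and $w(b):=0$ for $b<z_2$. Then $w(b)\ll\nu(b)\log2b$.

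Let $z_j\leq n<z_{j+1}$. Every $b\in[\sqrt n,n]$ lies in $[z_{j-1},z_{j+1})$, so Theorem \ref{root}(ii) gives $w(b)=(1+o(1))w_j(b)$ uniformly for these $b$. By \eqref{small}, tuples with an entry below $\sqrt n$ contribute $O((\log n)^hn^{-\eta/4}\Si(n)F(n))$ to each of $w^{*h}(n)$ and $w_j^{*h}(n)$. The lemma follows.
\end{proof}

\subsection{Concentration}
Let $\A$ contain each $b\in B$ independently with probability $w(b)$. A tame function may pass back and forth between logarithmic and polynomial size, so we need tail bounds that cover both regimes.

Given a finite family of tuples, let $Y$ count the \emph{present} ones, meaning those with all entries in $\A$. Let $\Delta$ be the largest number of present tuples sharing an entry with a single present tuple, itself included. For $z,D>0$ and integers $T\geq1$,
\begin{equation}\label{upper}
 \Pr(Y\geq z+TD,\ \Delta\leq D)\leq(\E Y/z)^T.
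\end{equation}
Indeed, on this event a greedy choice gives at least $z^T$ sequences of $T$ pairwise disjoint present tuples. The expected number of such sequences is at most $(\E Y)^T$, and Markov's inequality applies. This is a known extension of the disjointness lemma of \cite{et}; compare \cite{jr}.

For the lower tail we use Janson's inequality \cite{jan}:
\begin{equation}\label{lower}
 \Pr(Y\leq\E Y-t)\leq\exp(-t^2/2\overline\Delta).
\end{equation}
Here $\overline\Delta$ is the expected number of ordered pairs of present tuples, equal or not, that share an entry.

\begin{lem}\label{round}
Let $w:B\to[0,1]$ satisfy $w(b)\ll\nu(b)\log2b$. Put $M(n):=w^{*h}(n)$ and $F^\flat(n):=\max_{m\leq n}m^{-\eta/70}F(m)$. There is $A\subseteq B$ such that, for all large $n\in\Ss$,
\[ |r_{A,h}(n)-M(n)|\leq C\big(\sqrt{M(n)\log n}+\log n+F^\flat(n)\big), \]
where $C$ depends only on $h$ and $\eta$.
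\end{lem}

\begin{proof}
As in \cite{vu,taf2}, representations with a small summand are treated separately. Put $\sigma:=\eta/10$, $T:=\lceil3/\sigma\rceil$, $K_1:=1$ and $K_\ell:=1+Th^2K_{\ell-1}$. For integers $y\leq m$, write
\[ \A_y:=\A\cap[y,\infty),\qquad \Lambda(y,m):=1+\max_{u\in\N,\ y\leq u\leq m}u^{-\sigma}F(u). \]
Let $y_0$ be a large integer. We show that $A=\A_{y_0}$ works with probability $1-O(1/y_0)$.

\medskip\noindent\textbf{(1) Fewer summands.}
Group equal entries and apply \eqref{fewer}. For $1\leq\ell<h$ and $y_0\leq y\leq m$, this gives
\begin{equation}\label{Efew}
 \E\,r_{\A,\ell}(m)\leq m^{-2\sigma}F(m)\leq m^{-\sigma}\Lambda(y,m).
\end{equation}
We claim that, with probability $1-O(1/y_0)$,
\begin{equation}\label{deg}
 r_{\A_y,\ell}(m)\leq K_\ell\Lambda(y,m)\qquad(1\leq\ell<h,\ y_0\leq y\leq m).
\end{equation}
This is trivial for $\ell=1$. If it holds for $\ell-1$, then the tuples counted by $r_{\A_y,\ell}(m)$ have $\Delta\leq h^2K_{\ell-1}\Lambda(y,m)$. By \eqref{upper} with $z=\Lambda(y,m)$, the probability that it holds for $\ell-1$ and fails at $(\ell,y,m)$ is at most $m^{-3}$. Summing proves the claim.

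From now on we work on the event \eqref{deg}, and take $n\in\Ss$ with $n\geq y_0^2$.

\medskip\noindent\textbf{(2) A small summand.}
Consider the $h$-tuples with sum $n$ that have a repeated entry or an entry below $\sqrt n$. By Lemma \ref{unbal} and $\Si(n)=n^{o(1)}$, they contribute at most $n^{-2\sigma}F(n)$ to each of $\E\,r_{\A,h}(n)$ and $M(n)$. Apply \eqref{upper} as in step (1). Outside an event of probability $n^{-3}$, at most $K_h\Lambda(y_0,n)$ representations of $n$ from $\A_{y_0}$ have an entry below $\sqrt n$. Note that $\Lambda(y_0,n)\leq1+F^\flat(n)$.

\medskip\noindent\textbf{(3) The remaining representations.}
Let $y:=\lceil\sqrt n\rceil$, $Y:=r_{\A_y,h}(n)$ and $\Lambda:=\Lambda(y,n)$. By step (2), \eqref{small} and \eqref{t2},
\begin{equation}\label{EY}
 |\E Y-M(n)|\leq n^{-2\sigma}F(n),\qquad \E Y\leq n^{o(1)}F(n),\qquad \Lambda\leq1+n^{-\sigma/3}F(n).
\end{equation}
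By \eqref{deg}, we have $\Delta\leq D:=h^2K_{h-1}\Lambda$.

To bound $\overline\Delta$, fix a tuple and consider a second one that meets it. There are at most $(h+1)^h$ ways to specify the entries it takes from the first tuple, together with their positions. Its other $\ell<h$ entries have a prescribed sum, and their presence is independent of the first tuple. Hence \eqref{Efew} gives $\overline\Delta\leq(h+1)^h\Lambda\,\E Y$.

Put $t:=C_1(\sqrt{D\,\E Y\log n}+D\log n)$, with $C_1$ large in terms of $h$. Apply \eqref{lower}, and apply \eqref{upper} with $z=\E Y+t$ and with $\lceil t/D\rceil$ in place of $T$. The event $|Y-\E Y|>2t+D$, intersected with \eqref{deg}, has probability at most
\[ \exp(-t^2/2\overline\Delta)+\exp\big(-t^2/D(\E Y+t)\big)\leq2n^{-2}. \]
By \eqref{EY}, for large $n$ the quantity $2t+D$ is bounded by a multiple of $\sqrt{M(n)\log n}+\log n+n^{-\sigma/7}F(n)$ depending only on $h$ and $\eta$. The last term is at most $F^\flat(n)$. Summing the failure probabilities over $n$ completes the proof.
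\end{proof}

\subsection{Proof of Theorem \ref{MTg}}
In both parts, $F^\flat(n)=o(\Si(n)F(n))$ on $\Ss$. If $\Si\gg1$, this holds because \eqref{t2} gives $F^\flat(n)\leq\eps F(n)+O_\eps(1)$ for every $\eps>0$. If $F$ is regularly varying of index $\kappa$, it holds because $F^\flat(n)\ll1+n^{\kappa-\eta/80}$.

Part (i) now follows from Lemmas \ref{weights} and \ref{round}.

For (ii), take $w:=\min\{1,L\nu\}$ with $L$ a large constant. By \eqref{small}, and by \eqref{H1} with every $I_i=(1/2h,1]$,
\[ \Si(n)\min\{L^hF(n),\,B(n)^h/n\}\ll M(n)\ll L^h\Si(n)F(n), \]
with implied constants independent of $L$. The case $\ell=1$ of \eqref{H3} shows that $h\beta>1$. So $M(n)\asymp_L\Si(n)F(n)$, and $\liminf M(n)/\log n$ can be made arbitrarily large by the choice of $L$. The constant $C$ in Lemma \ref{round} does not depend on $L$, and the result follows. \qed

\section{Waring subbases: Theorems \ref{MTw} and \ref{MTs}}

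\subsection{Setup}
For an interval $I$, define
\[ g_I(\alpha;X):=\frac1{B(X)}\sum_{b\in B\cap XI}e(\alpha b),\qquad \widehat\rho_I(\xi):=\int\rho_I(t)e(\xi t)\dd t. \]
Let $\M(Q)$ be the set of $\alpha\in\R/\Z$ within $Q/X$ of a rational with denominator at most $Q$.

\begin{lem}\label{circle}
Let $\gamma:\mathbb Q/\Z\to\mathbb C$ satisfy $\sum_r|\gamma(r)|^h<\infty$. Suppose that, for every fixed interval $I$,
\begin{gather}
 \lim_{X\to\infty}g_I(r+\xi/X;X)=\gamma(r)\widehat\rho_I(\xi)\qquad(r\in\mathbb Q/\Z,\ \xi\in\R),\label{C1}\\
 \lim_{Q\to\infty}\limsup_{X\to\infty}\sup_{\alpha\notin\M(Q)}|g_I(\alpha;X)|=0,\label{C2}\\
 \int_0^1|g_I(\alpha;X)|^{h-1/2}\dd\alpha\ll X^{-1}.\label{C3}
\end{gather}
Put $\Si(n):=\sum_r\gamma(r)^he(-rn)$. Then \eqref{H1}--\eqref{H3} hold for every infinite $\Ss$ on which $\Si\gg1$.
\end{lem}

\begin{proof}
The count in \eqref{H1} equals $B(n)^h\int_0^1\prod_ig_{I_i}(\alpha;n)e(-n\alpha)\dd\alpha$. For fixed $Q$, \eqref{C1} and bounded convergence show that the integral over $\M(Q)$ is
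\[ \frac1n\bigg(\sum_{\mathrm{den}(r)\leq Q}\gamma(r)^he(-rn)\int_{-Q}^Q\prod_i\widehat\rho_{I_i}(\xi)\,e(-\xi)\dd\xi+o(1)\bigg). \]
As $Q\to\infty$, the sum tends to $\Si(n)$ uniformly in $n$. The inner integral tends to $(\rho_{I_1}*\cdots*\rho_{I_h})(1)$ by Fourier inversion, since $\widehat\rho_I(\xi)\ll(1+|\xi|)^{-1}$. By H\"older's inequality and \eqref{C3}, the complement of $\M(Q)$ contributes
\[ O\Big(n^{-1}\max_i\sup_{\alpha\notin\M(Q)}|g_{I_i}(\alpha;n)|^{1/2}\Big). \]
So \eqref{C2} gives \eqref{H1}.

For unequal ranges we use H\"older's inequality, in the spirit of \cite{woo03,taf2}. Put $\eta:=1/(h-\frac12)-1/h$. By \eqref{C3} and the trivial bound, the exponential sum over $B\cap(X_i/2,X_i]$ has $L^p$ norm $O(B(X_i)X_i^{-1/p})$ for all $p\geq h-\frac12$. If a box contains a solution, then $\max X_i\gg n$. For \eqref{H3}, take $1/p=1/h+\eta$ for every variable, which is allowed because $\ell\leq h-1$. For \eqref{H2}, take $1/p=1/h+\eta$ for a largest $X_i$, $1/p=1/h-\eta$ for a smallest one among the others, and $1/p=1/h$ for the rest.
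\end{proof}

\begin{xrem}
For $B=\N$ and any $h\geq2$, the hypotheses hold with $\Si=1$, by summing a geometric series. With Lemma \ref{nec}, this answers the question of \cite{taf1} for the equation $x_1+\cdots+x_h=n$ and tame $F$ with $F(x)/\log x\to\infty$: some $A\subseteq\N$ has $r_{A,h}\sim F$ exactly when $F$ is $(\N,h)$-admissible.
\end{xrem}

\subsection{Theorem \ref{MTw}: the case $h\geq2H_0(k)+1$}\label{classical}
In both ranges of Theorem \ref{MTw}, the series $\Si_{k,h}$ converges absolutely, because $\gamma(a/q)\ll q^{-1/k}$ for $(a,q)=1$. Also $\Si_{k,h}\asymp1$; see \cite[Theorems 4.2 and 4.6]{vau}. Absolute convergence gives $\sum_{n\leq x}\Si_{k,h}(n)\sim x$. By \eqref{t1} and \eqref{dom},
\begin{equation}\label{mean}
 \sum_{n\leq x}\Si_{k,h}(n)F(n)\sim\int_1^xF.
\end{equation}
So (a) implies (b), and (b) implies (c) by Lemma \ref{nec}. This part of the proof is valid in both ranges.

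Now let $h\geq2H_0+1$, where $H_0=H_0(k)$. By Theorem \ref{MTg}, it remains to check Lemma \ref{circle} for $B=\N^k$. Splitting into residue classes gives \eqref{C1}. For every $R>0$ there is $C>0$ such that, with $L:=(\log X)^C$,
\begin{equation}\label{arcs}
 \begin{aligned}
 g_I(a/q+\theta;X)&\ll|\gamma(a/q)|(1+X|\theta|)^{-1}+L^{-3} &&(q\leq L,\ |\theta|\leq L/X),\\
 g_I(\alpha;X)&\ll(\log X)^{-R} &&(\alpha\notin\M(L)).
 \end{aligned}
\end{equation}
The first bound follows by partial summation in residue classes. The second is Weyl's inequality in the following form \cite[Lemma 4.4]{gt}:
\begin{equation}\label{weyl}
 \Big|\sum_{y\in J}e(\alpha y^k)\Big|\geq\delta N\quad\Longrightarrow\quad
 \|q\alpha\|\ll\delta^{-O(1)}N^{-k}\ \text{ for some } 1\leq q\ll\delta^{-O(1)},
\end{equation}
where $J$ is any set of consecutive integers in $[1,N]$. Finally, for some constant $c_1$,
\begin{equation}\label{hua}
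 \int_0^1|g_I(\alpha;X)|^{2H_0}\dd\alpha\ll\frac{(\log X)^{c_1}}{X},\qquad \sum_r|\gamma(r)|^{h-1/2}<\infty.
\end{equation}
The first estimate is due to Hua \cite{hua} and Wooley \cite{woo19}; it is recorded in \cite[Lemma 4.1]{taf2}. The second holds because $h-\frac12>2H_0\geq2k$.

Now \eqref{C2} is immediate from \eqref{arcs}. The arcs $\M(L)$ have measure $O(L^3/X)$, so they contribute $O(1/X)$ to \eqref{C3}. Their complement contributes $O(X^{-1}(\log X)^{c_1-R/2})$. Taking $R\geq2c_1$ proves \eqref{C3}. \qed

\subsection{Theorem \ref{MTw}: the case $h\geq6.873k$}
We quote the following from Davidson \cite[Sections 2, 5 and 6]{dav}.

\begin{lem}[Davidson]\label{dav}
Let $k\geq21$. There are an even integer $S$ with $S+1<6.873k$, constants $c_0,\zeta>0$, and for each large $P$ a set $\mathscr D(P)$ of integers with the following properties. Every $d\in\mathscr D(P)$ satisfies $P^{\zeta/2}<P/d\leq P^{2\zeta}$, and all its prime factors exceed $P^{4\zeta}$. Moreover,
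\[ \sum_{d\in\mathscr D(P)}\frac1d\to c_0,\qquad \int_0^1\Big|\sum_{d\in\mathscr D(P)}\sum_{y\leq P/d}e(\alpha d^ky^k)\Big|^S\dd\alpha\ll P^{S-k}. \]
\end{lem}

The products $dy$ are distinct, since $y$ is smaller than every prime factor of an element of $\mathscr D(P)$. Let $B$ consist of the numbers $(dy)^k$ with $d\in\mathscr D(P)$ and $P/2<dy\leq P$, where $P$ runs over the large powers of two. The exponential sum over $B\cap XI$ splits into $O(1)$ sums
\[ Z(\alpha):=\sum_{d\in\mathscr D(P)}\ \sum_{y:\,dy\in J}e(\alpha d^ky^k), \]
where $P\asymp X^{1/k}$ and $J$ is a subinterval of $(P/2,P]$.

Fix $r$ and $\xi$. For large $P$, every $d$ is coprime to the denominator of $r$. At $\alpha=r+\xi/X$ the inner sum is therefore
\[ \frac{\gamma(r)}{d}\int_Je(\xi u^k/X)\dd u+O(1). \]
There are $o(P)$ values of $d$. Hence $B(x)\sim c_0x^{1/k}$, and \eqref{C1} holds with the same $\gamma$ as for $\N^k$. An even moment counts solutions of an equation, so the bound of Lemma \ref{dav} also holds for $Z$. Since $h-\frac12>S$, this gives \eqref{C3}.

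For \eqref{C2}, fix $\eps>0$ and suppose that $|Z(\alpha)|\geq\eps P$. The $d$ whose inner sum is $\gg\eps P/d$ have $\sum1/d\gg\eps$. By \eqref{weyl}, each of them satisfies
\begin{equation}\label{recur}
 \|q\alpha d^k\|\leq Q(d/P)^k
\end{equation}
for some $q\leq Q$, where $Q=Q(\eps)$. Hence there are $q$ and $D\leq2P^{1-\zeta/2}$ such that \eqref{recur} holds for $\gg_\eps D/\log P$ elements $d\leq D$ of $\mathscr D(P)$.

We now use \cite[Lemma 4.5]{gt}: if $\theta d^k$ lies in an arc of length $\kappa\leq\delta/2$ for at least $\delta D$ integers $d\leq D$, then $\|q'\theta\|\ll\kappa\delta^{-O(1)}D^{-k}$ for some $1\leq q'\ll\delta^{-O(1)}$. It follows that $\alpha=a/q_1+\theta_1$, where $(a,q_1)=1$ and $q_1+P^k|\theta_1|\leq(\log P)^{O(1)}$.

Take one $d\in\mathscr D(P)$ satisfying \eqref{recur}. Both $Q(d/P)^k$ and $q\theta_1d^k$ are $o(1/q_1)$, so $q_1\mid qd^k$. Since $d$ is coprime to $q_1$, we get $q_1\mid q$. Then \eqref{recur} gives $|\theta_1|\leq QP^{-k}$. This proves \eqref{C2}.

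Thus Theorem \ref{MTg} applies to $B\subseteq\N^k$ with $\Si=\Si_{k,h}$. Its second part gives the last assertion of Theorem \ref{MTw}. If $F(x)=o(x^{h/k-1})$, then all limit pairs have $\lambda=0$, both for $B$ and for $\N^k$. By Lemma \ref{prof}, the two notions of admissibility agree, so (c) implies (a). \qed

\subsection{Proof of Theorem \ref{MTs}}
By Corollary \ref{cor1} and Theorem \ref{MTg}, it suffices to verify \eqref{H1}--\eqref{H3} for $B=\N^2$, $\Ss=\Ss_h$ and $\Si=\Si_{2,h}$. The theorems of Gauss, Siegel and Jacobi give $\Si(n)=n^{o(1)}$ on $\Ss_h$.

We use the theorem of Duke \cite{duk} and Golubeva--Fomenko \cite{gf}, in the form of a discrepancy bound; see also \cite{brs}. There is $\delta>0$ such that, uniformly over spherical caps $\Omega$ of normalized area $|\Omega|$,
\begin{equation}\label{duke}
 \#\{x\in\Z^3\mid |x|^2=m,\ x/\sqrt m\in\Omega\}=|\Omega|R_3(m)+O(m^{1/2-\delta}).
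\end{equation}
The bound for $m\in\Ss_3$ extends to all $m\geq1$ on dividing out powers of $4$.

\medskip\noindent\textbf{(1) Equidistribution.}
For $h=3$, \eqref{duke} shows that the points $x/\sqrt n$ equidistribute on the sphere. For $h=4$, let $g$ be continuous on the unit sphere, and fix $x_4$. Replacing $g$ on this slice by its averages over small caps, we see from \eqref{duke} that its sum over the slice equals $R_3(m)$ times its mean, up to $\eps R_3(m)+O_\eps(n^{1/2-\delta})$. Here $m=n-x_4^2$, and $\eps>0$ is arbitrary.

Sum over $x_4$. It follows that every weak limit of the normalized counting measures is invariant under the rotations fixing the fourth axis. The same holds for the other axes. These rotations generate $SO(4)$, so the points equidistribute for $h=4$ too.

The map $x\mapsto(x_i^2)$ sends the uniform measure to the density $\pi^{-h/2}\Gamma(h/2)\prod t_i^{-1/2}$ on the simplex $\sum t_i=1$. Dividing by $2^h$ for the signs gives \eqref{H1}.

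\medskip\noindent\textbf{(2) Unequal ranges.}
Put $P:=\sqrt n$ and $P_i:=\sqrt{X_i}$, with $P_1\leq\cdots\leq P_h$. Let $N$ be the count in \eqref{H2}. We may assume that $P_h\asymp P$. Then $\Pi\asymp(P_1\cdots P_h)^{1-2/h}$, and for $h=3,4$ one checks that
\begin{equation}\label{Pi}
 P_1\cdots P_{h-2}\ll(P_1/P)^{1/3}\,\Pi.
\end{equation}
The divisor bound gives $N\ll n^{o(1)}P_1\cdots P_{h-2}$. If $P_1\leq Pn^{-\delta/3}$, this proves \eqref{H2} with $\eta=1/12$. If $P_1>Pn^{-\delta/3}$, then by \eqref{Pi} it is enough to show that
\begin{equation}\label{slab}
 N\ll\frac{P_1\cdots P_{h-2}}{P^{h-2}}R_h(n)+n^{h/2-1-\delta}.
\end{equation}

A slab is a difference of two caps. By \eqref{duke}, for $m\asymp n$ the number of $x\in\Z^3$ with $|x|^2=m$ and $|x_1|\leq U$ is $O(R_3(m)U/P+n^{1/2-\delta})$. This is \eqref{slab} for $h=3$.

For $h=4$, fix $x_2$ and apply the slab bound to $(x_1,x_3,x_4)$. This gives $N\ll N'P_1/P+n^{1-\delta}$, where $N'$ counts all $x\in\Z^4$ with $|x|^2=n$ and $|x_2|\leq P_2$. We claim that $N'\ll R_4(n)P_2/P+n^{1-\delta}$. This is trivial if $P_2\geq P/2$. Otherwise we may assume by symmetry that $|x_4|\geq P/2$, fix $x_1$, and apply the slab bound to $(x_2,x_3,x_4)$. So \eqref{slab} holds.

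\medskip\noindent\textbf{(3) Fewer summands.}
We may assume that $\max X_i\gg n$. For $\ell\leq2$, the count in \eqref{H3} is at most $n^{o(1)}$, while $\Pi\gg n^{1/6}$. For $\ell=3$ and $h=4$, it is at most $n^{o(1)}P_1$, while $\Pi\gg n^{1/4}P_1$. This proves \eqref{H3} with $\eta=1/12$. \qed

\section{Waring--Goldbach subbases: Theorem \ref{MTp}}

Let $B=\P^k$, so that $B(x)\sim kx^{1/k}/\log x$. Put $K:=K(k)$ and $\Ss:=\{n\equiv h\bmod K\}$. For $h\geq2H_0(k)+1$ we have $\Si^*_{k,h}\asymp1$ on $\Ss$; see \cite[Chapter 8]{hua} and \cite[Section 5]{taf2}.

\subsection{Existence}
The estimates used in Subsection \ref{classical} hold with $\gamma^*$ in place of $\gamma$.
\begin{itemize}
\item The Siegel--Walfisz theorem and partial summation give \eqref{C1} and the first bound in \eqref{arcs}.
\item The second bound in \eqref{arcs} is the minor arc estimate of Vinogradov and Hua \cite[Theorem 10]{hua}.
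\item The even moment in \eqref{hua} counts solutions in primes, and these are among the solutions in integers. So that bound holds with a larger $c_1$.
\item The series in \eqref{hua} converges. For $k=1$ and $(a,q)=1$ we have $|\gamma^*(a/q)|\leq1/\varphi(q)$ and $h-\frac12>2$. For $k\geq2$ we have $\gamma^*(a/q)\ll_\eps q^{-1/2+\eps}$ by \cite[Lemma 8.5]{hua}, and $h-\frac12>4$.
\end{itemize}
As before, \eqref{C2} and \eqref{C3} follow. By Lemma \ref{circle} and Theorem \ref{MTg}, (c) implies (a), and the last assertion of Theorem \ref{MTp} holds.

\subsection{Necessity}
Lemma \ref{nec} shows that (b) implies (c). Suppose that (a) holds. Since $\gamma^*(r)=e(r)$ whenever $Kr=0$ in $\mathbb Q/\Z$, absolute convergence gives
\[ \sum_{n\leq x,\ n\in\Ss}\Si^*_{k,h}(n)=\frac xK\sum_{Kr=0}\gamma^*(r)^he(-rh)+o(x)\sim x. \]
As in \eqref{mean}, we deduce that $\sum_{n\leq x,\,n\in\Ss}r_{A,h}(n)\sim\int_1^xF$.

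Let $A'$ consist of the elements of $A$ coprime to $K$, so that $A\setminus A'$ is finite. Every sum of $h$ elements of $A'$ lies in $\Ss$. Hence
\[ A'(x)^h\leq\sum_{n\leq hx,\ n\in\Ss}r_{A,h}(n)\ll W(x)^h. \]
Only $O(W(x)^{h-1})$ tuples from $A$ with sum at most $x$ use an element of $A\setminus A'$. Therefore $\sum_{n\leq x}r_{A',h}(n)\sim\int_1^xF$, which is (b). \qed

\begin{thebibliography}{99}

\bibitem{aza} V. Azarin, \emph{Growth of subharmonic functions}, arXiv:0709.1077.

\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular variation}, Cambridge University Press, 1989.

\bibitem{brs} J. Bourgain, Z. Rudnick and P. Sarnak, \emph{Spatial statistics for lattice points on the sphere I: Individual results}, Bull. Iranian Math. Soc. \textbf{43} (2017), 361--386.

\bibitem{cd} S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.

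\bibitem{dav} M. Davidson, \emph{Linear bounds and restricted moments in Waring's problem}, arXiv:2611.38306.

\bibitem{duk} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem{erd} P. Erd\H{o}s, \emph{Problems and results in additive number theory}, Colloque sur la Th\'eorie des Nombres (Bruxelles, 1955), 1956, 127--137.

\bibitem{et} P. Erd\H{o}s and P. Tetali, \emph{Representations of integers as the sum of $k$ terms}, Random Structures Algorithms \textbf{1} (1990), 245--261.

\bibitem{fel} W. Feller, \emph{An introduction to probability theory and its applications, Vol. II}, 2nd ed., Wiley, 1971.

\bibitem{gf} E. P. Golubeva and O. M. Fomenko, \emph{Asymptotic distribution of integral points on the three-dimensional sphere}, Zap. Nauchn. Sem. LOMI \textbf{160} (1987), 54--71.

\bibitem{gt} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

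\bibitem{hua} L. K. Hua, \emph{Additive theory of prime numbers}, American Mathematical Society, 1965.

\bibitem{jan} S. Janson, \emph{Poisson approximation for large deviations}, Random Structures Algorithms \textbf{1} (1990), 221--229.

\bibitem{jr} S. Janson and A. Ruci\'nski, \emph{The deletion method for upper tail estimates}, Combinatorica \textbf{24} (2004), 615--640.

\bibitem{pli} J. Pliego, \emph{On Vu's theorem in Waring's problem for thinner sequences}, arXiv:2410.11832.

\bibitem{spe} J. Spencer, \emph{Four squares with few squares}, Number theory (New York, 1991--1995), Springer, 1996, 295--297.

\bibitem{taf1} C. T\'afula, \emph{Representation functions with prescribed rates of growth}, arXiv:2405.01530.

\bibitem{taf2} C. T\'afula, \emph{Waring and Waring--Goldbach subbases with prescribed representation function}, arXiv:2501.08371.

\bibitem{vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University Press, 1997.

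\bibitem{vu} V. H. Vu, \emph{On a refinement of Waring's problem}, Duke Math. J. \textbf{105} (2000), 107--134.

\bibitem{wir} E. Wirsing, \emph{Thin subbases}, Analysis \textbf{6} (1986), 285--308.

\bibitem{woo03} T. D. Wooley, \emph{On Vu's thin basis theorem in Waring's problem}, Duke Math. J. \textbf{120} (2003), 1--34.

\bibitem{woo19} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 942--1016.

\end{thebibliography}

\end{document}
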